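\documentclass{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[A Short Proof of Super Log-concavity]{A Short Proof of Super Log-concavity for Horo-convex Domains in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Wei and Xiao that the first Dirichlet eigenfunction of a small horo-convex domain $\Omega\subset\HH^n$ is super log-concave. We compare the eigenfunction with an envelope defined by the light cone of Minkowski space, and use neither a deformation of the domain nor a constant rank theorem. The proof needs no smoothness of $\partial\Omega$ and applies in every dimension when $\diam(\Omega)\le 1/3$.
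\end{abstract}

\maketitle

\section{Introduction}
\label{sec-int}
Let $\Omega$ be a bounded domain in the hyperbolic space $(\HH^n,g)$, $n\ge2$. Its first Dirichlet eigenvalue $\mu_1$ is simple, and the corresponding eigenfunction $v>0$ solves
\begin{equation}\label{eq-v}
\begin{aligned}
\Delta v+\mu_1v&=0&&\text{in }\Omega,\\
v&=0&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
We are interested in the concavity of $\log v$.

For convex domains, $\log v$ is concave in $\R^n$ by Brascamp-Lieb \cite{BL76} and in $\mathbb S^n$ by Lee-Wang \cite{LW87}. Shih \cite{Shih89} showed that this fails in $\HH^2$, so a stronger hypothesis is needed in negative curvature. We call $\Omega\subset\HH^n$ \textbf{horo-convex} if each point of $\partial\Omega$ lies on the boundary of a horoball containing $\Omega$. Wei-Xiao \cite{WX25} introduced the matching notion for functions.

\begin{definition}
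A positive $C^2$ function $v$ is \textbf{super log-concave} if $u=-\log v$ satisfies $\nabla^2u\ge|\nabla u|\,g$.
\end{definition}

They proved that the first eigenfunction of a horo-convex domain has this property when $\diam(\Omega)\le c_0(n)$ \cite[Theorem 1.1]{WX25}. We give a new proof of their theorem, in the following explicit form.

\begin{theorem}
\label{thm1}
Let $\Omega\subset\HH^n$ be a bounded horo-convex domain. Suppose that $\diam(\Omega)\le1/3$, or more generally that $\mu_1\ge2n^2$. Then the positive solution $v$ of \eqref{eq-v} is super log-concave, and hence log-concave.
\end{theorem}

The order $n^2$ cannot be lowered, since the conclusion forces $\mu_1\ge n^2/4$; see Subsection \ref{sub-large}.

The proof in \cite{WX25} is by the continuity method. It combines an ODE analysis on balls, a curvature flow of Hu-Li-Wei \cite{HLW22} taking $\Omega$ to a ball, a Hessian estimate near $\partial\Omega$, and a constant rank theorem for $\nabla^2u-|\nabla u|g$. Zhang-Zhou \cite{ZZ26a} carried this scheme over to the torsion function. Ordinary log-concavity is now known for smooth horo-convex domains of any diameter, by Dai-Ennis-Nguyen-Wei \cite{DENW26} for $n=2$ and by Zhang-Zhou \cite{ZZ26b} for all $n$. Those theorems do not give super log-concavity, for which the proof in \cite{WX25} is the only earlier one we know of.

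Our proof uses none of the four ingredients above. We regard $\HH^n$ as the hyperboloid in Minkowski space, with closed future cone $K$, and consider
\[
V(x_0)=\max\left\{v(x_1)^{t_1}v(x_2)^{t_2}:\ t_1x_1+t_2x_2-x_0\in K,\ \ t_i\ge0,\ \ t_1+t_2=1\right\}.
\]
The definition of horo-convexity gives $V=0$ on $\partial\Omega$. The second derivative test at a maximizing configuration shows that $V$ is a subsolution of \eqref{eq-v}. Since $\mu_1$ is simple, $V=v$, and the infinitesimal form of this identity is super log-concavity. The equation is never differentiated, and the only outside tools are Lagrange multipliers and the linear Dirichlet problem.

The strategy of showing that an envelope is a subsolution is due to Alvarez-Lasry-Lions \cite{ALL97}, and is closely related to Korevaar's concavity maximum principle \cite{Kor83}; see \cite{CF20} for its use in Euclidean eigenvalue problems. The device of moving the two endpoints at different speeds is Kennington's \cite{Ken85}. For fixed $x_1,x_2,t_1,t_2$, the points $x_0$ allowed above form the hyperbolic $1$-sum of $x_1$ and $x_2$ in the sense of Li-Xu \cite{LX22}. What we add is the link between this sum and super log-concavity, and the trace inequality in Lemma \ref{lem-trace}.

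The paper is arranged as follows. Section \ref{sec-small} turns the size hypothesis into the convexity of a function of one variable. Section \ref{sec-cone} contains two lemmas about the cone $K$. Theorem \ref{thm1} is proved in Section \ref{sec-main}.

\section{The first eigenvalue of small domains}
\label{sec-small}
In this section we isolate the only use of the size of $\Omega$. The function $u=-\log v$ satisfies $\Delta u=\mu_1+|\nabla u|^2$, that is,
\begin{equation}\label{eq-u}
\tr\left(\nabla^2u-|\nabla u|g\right)=f(|\nabla u|),\qquad f(w):=\mu_1+w^2-nw.
\end{equation}

\begin{lemma}
\label{lem-f}
If $\diam(\Omega)\le1/3$, then $\mu_1\ge2n^2$. If $\mu_1\ge2n^2$, then
\begin{equation}\label{eq-f}
f>0\ \text{ on }[0,\infty)\qquad\text{and}\qquad\frac1{f(w)}+\frac1{2nw}\ \text{ is convex on }(0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
Let $r$ be the distance from a point of $\Omega$. Since $\Delta\cosh r=n\cosh r\ge n$ and $\int_\Omega|\nabla v|^2=\mu_1\int_\Omega v^2$,
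\[
n\int_\Omega v^2\le-2\int_\Omega v\ip{\nabla v}{\nabla\cosh r}\le2\sqrt{\mu_1}\,\sinh(\diam(\Omega))\int_\Omega v^2.
\]
The first claim follows because $\sinh(1/3)<1/\sqrt8$.

Now let $\mu_1\ge2n^2$. By $nw\le n^2+w^2/4$ and the AM-GM inequality for four terms,
\[
f(w)\ge n^2+3\cdot\frac{w^2}4\ge\sqrt{2nw^3}.
\]
Hence $f>0$, and for $w>0$,
\[
\Big(\frac1f\Big)''=\frac{2(f')^2}{f^3}-\frac2{f^2}\ge-\frac1{nw^3}=-\Big(\frac1{2nw}\Big)''.\qedhere
\]
\end{proof}

\subsection{Failure on large balls}
\label{sub-large}
This remark is not needed for the proof. The function $|\nabla u|$ vanishes at the minimum of $u$, and it is unbounded because $u\to\infty$ at $\partial\Omega$. So it takes the value $n/2$. If $v$ is super log-concave, \eqref{eq-u} then gives $0\le f(n/2)=\mu_1-n^2/4$. For example, a ball of radius $r$ in $\HH^3$ has $\mu_1=1+\pi^2/r^2$, so super log-concavity fails when $r>2\pi/\sqrt5\approx2.81$. This agrees with the numerical computation in \cite{WX25}.

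\section{The light cone}
\label{sec-cone}
In this section we work in $\R^{n,1}$, with $\ip xy=-x^0y^0+x^1y^1+\dots+x^ny^n$, and write
\[
\HH^n=\{x:\ip xx=-1,\ x^0>0\},\qquad K=\{p:\ip pp\le0,\ p^0\ge0\}.
\]
A vector $p$ is \emph{null} if $p\ne0$ and $\ip pp=0$. We recall three standard facts.
\begin{itemize}
\item[(a)] For distinct $x,y\in\HH^n$ we have $\ip{x-y}{x-y}>0$. In particular $x-y\notin K$.
\item[(b)] The orthogonal projection of $q\in\R^{n,1}$ to $T_x\HH^n=x^\perp$ is $q+\ip qx x$, and its squared length is $\ip qq+\ip qx^2$. For a unit vector $\xi\in T_x\HH^n$ we have $\exp_x(s\xi)=(\cosh s)x+(\sinh s)\xi$.
\item[(c)] Horoballs are the sublevel sets in $\HH^n$ of the linear functions $\ell=-\ip p\cdot$ with $p\in K$ null. Such a function is nonnegative on $K$ and positive on $\HH^n$. By (b), its restriction to $\HH^n$ satisfies $|\nabla\ell|=\ell$ and $\nabla^2\ell=\ell g$.
\end{itemize}

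The first lemma reduces super log-concavity to an inequality without derivatives.

\begin{lemma}
\label{lem-mid}
Let $u\in C^2(\Omega)$. Suppose that $u(x_0)\le\frac12(u(x_1)+u(x_2))$ for all $x_0,x_1,x_2\in\Omega$ with $\frac12(x_1+x_2)-x_0\in K$. Then $\nabla^2u\ge|\nabla u|g$.
\end{lemma}

\begin{proof}
Fix $x\in\Omega$ and unit vectors $\xi,\eta\in T_x\HH^n$. For small $s$ put
\[
x_1=\exp_x(s\eta),\qquad x_2=\exp_x(-s\eta),\qquad x_0=\exp_x(r\xi),\qquad r=\log\cosh s=\tfrac12s^2+O(s^4).
\]
Then $\frac12(x_1+x_2)-x_0=(\sinh r)(x-\xi)\in K$. Expanding the hypothesis to order $s^2$ gives $\ip{\nabla u}\xi\le\nabla^2u(\eta,\eta)$ at $x$. Now maximize over $\xi$.
\end{proof}

The second lemma is linear algebra. Its hypothesis \eqref{eq-second} will come from the second derivative test.

\begin{lemma}
\label{lem-trace}
Let $x_0,x_1,x_2\in\HH^n$ with $x_1\ne x_2$, and let $t_1,t_2>0$ with $t_1+t_2=1$. Suppose that $p=t_1x_1+t_2x_2-x_0$ is a null vector in $K$. Let $\kappa\ge0$, and let $A_i$ be quadratic forms on $T_{x_i}\HH^n$ such that
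\begin{equation}\label{eq-second}
A_0(X_0)\le t_1A_1(X_1)+t_2A_2(X_2)+\kappa\ip NN
\end{equation}
for all $X_i\in T_{x_i}\HH^n$ and $\tau\in\R$ for which the vector
\begin{equation}\label{eq-N}
N:=t_1X_1+t_2X_2-X_0+\tau(x_1-x_2)
\end{equation}
is orthogonal to $p$. Put $w_i=-\kappa\ip p{x_i}$, and let $f$ satisfy \eqref{eq-f}. If $\tr A_i=f(w_i)$ for $i=1,2$, then $\tr A_0\le f(w_0)$.
\end{lemma}

\begin{proof}
Since $\ip pp=0$, we have $w_0=t_1w_1+t_2w_2$. By (a), $P=\operatorname{span}\{p,x_1-x_2\}$ is a plane. It contains all the differences $x_i-x_j$. We split each trace into one direction in $P$ and $n-1$ remaining directions.

Since $\ip p{x_i}\ne0$, the line $x_1-x_2+\R p$ contains a vector $T_i\ne0$ tangent to $\HH^n$ at $x_i$. Take $X_i=T_i$ for one index $i$, let the other two vectors be zero, and choose $\tau$ so that $N\in\R p$. Then \eqref{eq-second} gives
\begin{equation}\label{eq-T}
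A_0(T_0)\le0,\qquad A_1(T_1)\ge0,\qquad A_2(T_2)\ge0.
\end{equation}

For $q\in P^\perp$, the number $c=\ip q{x_i}$ does not depend on $i$. By (b), the vector
\[
q_i:=q+cx_i\in T_{x_i}\HH^n
\]
is orthogonal to $T_i$, and its squared length $\ip qq+c^2$ does not depend on $i$ either. The map $q\mapsto q_i$ is injective because $x_i\notin P^\perp$, and $\dim P^\perp=n-1$. So there is a basis $\mathcal B$ of $P^\perp$ such that, for each $i$, the set $\{q_i:q\in\mathcal B\}$ is an orthonormal basis of the orthogonal complement of $T_i$ in $T_{x_i}\HH^n$. Put $\sigma_i=\sum_{q\in\mathcal B}A_i(q_i)$. By \eqref{eq-T},
\[
\tr A_0\le\sigma_0,\qquad\sigma_1\le f(w_1),\qquad\sigma_2\le f(w_2).
\]
It remains to show that $\sigma_0\le f(w_0)$.

\smallskip
\emph{Case 1: $w_1=w_2$.} For $q\in\mathcal B$ take $X_i=q_i$ and $\tau=0$, so that $N=cp$. Summing \eqref{eq-second} over $\mathcal B$ gives $\sigma_0\le t_1\sigma_1+t_2\sigma_2\le f(w_0)$.

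\smallskip
\emph{Case 2: $w_1\ne w_2$.} Then $\kappa>0$, all $w_i$ are positive, and $\ip p{x_1-x_2}\ne0$. Hence $P$ is a Lorentzian plane, and $\R^{n,1}=P\oplus P^\perp$ with $P^\perp$ Euclidean. Write $x_i=y_i+b$, where $y_i\in P$ and $b\in P^\perp$ is independent of $i$. Put $\rho=1+|b|^2=-\ip{y_i}{y_i}$.

Let $p'\in P$ be the null vector with $\ip p{p'}=-1$. Every $y\in P$ satisfies $\ip yy=-2\ip yp\ip y{p'}$, so $\ip{y_i}{p'}=-\kappa\rho/(2w_i)$. Pairing $p=t_1y_1+t_2y_2-y_0$ with $p'$, we find
\[
\varepsilon:=\frac1{n\kappa\rho}=\frac1{2n}\left(\frac{t_1}{w_1}+\frac{t_2}{w_2}-\frac1{w_0}\right).
\]
The convexity in \eqref{eq-f} therefore gives
\begin{equation}\label{eq-S}
S:=\frac{t_1}{f(w_1)}+\frac{t_2}{f(w_2)}+\varepsilon\ \ge\ \frac1{f(w_0)}.
\end{equation}

For $q\in\mathcal B$ take
\[
X_0=Sq_0,\qquad X_1=\frac{q_1}{f(w_1)},\qquad X_2=\frac{q_2}{f(w_2)}.
\]
Since $\ip p{x_1-x_2}\ne0$, we can choose $\tau$ so that $N\perp p$. The $P$-component of $N$ is then orthogonal to $p$, so it is a multiple of $p$ and contributes nothing to $\ip NN$. The $P^\perp$-component of $N$ is $-\varepsilon(q+cb)$. Using $c=\ip qb$, $|q|^2+c^2=1$ and $c^2\le|q|^2|b|^2$, we get
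\[
|q+cb|^2=1+c^2+c^2|b|^2\le1+(|q|^2+c^2)|b|^2=\rho.
\]
Thus $\kappa\ip NN\le\kappa\rho\varepsilon^2=\varepsilon/n$. Summing \eqref{eq-second} over $\mathcal B$ gives
\[
S^2\sigma_0\le\frac{t_1\sigma_1}{f(w_1)^2}+\frac{t_2\sigma_2}{f(w_2)^2}+\varepsilon\le S.
\]
By \eqref{eq-S}, $\sigma_0\le1/S\le f(w_0)$.
\end{proof}

\section{Super log-concavity of the first eigenfunction}
\label{sec-main}
We now prove Theorem \ref{thm1}. Throughout this section $\Omega$ is as in the theorem, so \eqref{eq-f} holds by Lemma \ref{lem-f}.

\subsection{Set up}
\label{sub-set}
Let $G=(-\Delta)^{-1}$ be the Dirichlet Green operator of $\Omega$, given by integration against the symmetric, nonnegative Green function. The supporting horoballs provide an exterior ball at every boundary point. By the linear theory \cite[Theorems 6.13 and 8.30]{GT}, the function $v$ and the functions $Gh$ with $h$ Lipschitz therefore belong to $C^2(\Omega)\cap C(\bar\Omega)$ and vanish on $\partial\Omega$. We normalize $\max v=1$.

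Call $(x_0,x_1,x_2,t_1,t_2)\in\bar\Omega^3\times[0,1]^2$ \emph{admissible} if $t_1+t_2=1$ and
\[
p:=t_1x_1+t_2x_2-x_0\in K.
\]
For $x_0\in\bar\Omega$ define, with the convention $0^0=1$,
\[
V(x_0)=\max\left\{v(x_1)^{t_1}v(x_2)^{t_2}:(x_0,x_1,x_2,t_1,t_2)\text{ is admissible}\right\}.
\]
The admissible set is compact and the product is upper semicontinuous on it. So the maximum is attained and $V$ is upper semicontinuous. Clearly $V\le1$, and the choice $x_1=x_2=x_0$ shows that $V\ge v$.

If an admissible configuration has $t_1t_2=0$ or $x_1=x_2$, then $t_1x_1+t_2x_2$ lies in $\HH^n$. By (a) it equals $x_0$, and the product equals $v(x_0)$. Consequently,
\begin{equation}\label{eq-nontriv}
\text{if $V(x_0)>v(x_0)$, then a maximizer has $t_1,t_2>0$, $\ x_1\ne x_2$ and $x_1,x_2\in\Omega$.}
\end{equation}

\subsection{The envelope is a subsolution}
We treat boundary points first and interior points second.

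\subsubsection{The envelope on $\partial\Omega$}

\begin{lemma}
\label{lem-bdry}
$V=0$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Suppose that $V(x_0)>0$ at some $x_0\in\partial\Omega$, and take a maximizer. By horo-convexity there is a function $\ell$ as in (c) with $\ell<\ell(x_0)$ in $\Omega$. By \eqref{eq-nontriv}, $\ell(p)=t_1\ell(x_1)+t_2\ell(x_2)-\ell(x_0)<0$. This contradicts $p\in K$.
\end{proof}

\subsubsection{The envelope in $\Omega$}

\begin{lemma}
\label{lem-sub}
Let $x_0\in\Omega$, and let $\psi\in C^2(\Omega)$ satisfy $\psi\ge V$ and $\psi(x_0)=V(x_0)$. Then $\Delta\psi+\mu_1\psi\ge0$ at $x_0$.
\end{lemma}

\begin{proof}
If $V(x_0)=v(x_0)$, then $\psi-v$ attains its minimum $0$ at $x_0$, and the claim follows from \eqref{eq-v}. Otherwise, fix a maximizer as in \eqref{eq-nontriv}. Its vector $p$ is nonzero, since by (a) the point $m=t_1x_1+t_2x_2$ satisfies
\[
\ip mm=-1-t_1t_2\ip{x_1-x_2}{x_1-x_2}<-1.
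\]
If $p$ is in the interior of $K$, the configuration stays admissible when $x_0$ alone is moved slightly. Then $V$, and hence $\psi$, has a local minimum at $x_0$, and the claim again follows. So we may assume that $p$ is null.

Put $u=-\log v$ and $\phi=-\log\psi$. Denote nearby configurations by tildes, always with $\tilde t_1+\tilde t_2=1$. Since $\psi\ge V$, the function
\[
J=\tilde t_1u(\tilde x_1)+\tilde t_2u(\tilde x_2)-\phi(\tilde x_0)
\]
has a local minimum at our configuration under the constraint $\ip{\tilde p}{\tilde p}\le0$. The constraint has nonzero differential in $\tilde x_0$, because $p$ is not a multiple of $x_0$. Hence there is a Lagrange multiplier $\kappa\ge0$ such that $L=J+\frac\kappa2\ip{\tilde p}{\tilde p}$ is critical at our configuration. As $L=J$ on the hypersurface $\{\ip{\tilde p}{\tilde p}=0\}$, the Hessian of $L$ is nonnegative on the tangent space of this hypersurface.

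Let $\ell=-\kappa\ip p\cdot$ and $w_i=\ell(x_i)$. Since $\ip pp=0$, we can write
\begin{equation}\label{eq-L}
L=\tilde t_1(u-\ell)(\tilde x_1)+\tilde t_2(u-\ell)(\tilde x_2)-(\phi-\ell)(\tilde x_0)+\frac\kappa2\ip{\tilde p-p}{\tilde p-p}.
\end{equation}
The last term vanishes to second order, so $x_1,x_2$ are critical points of $u-\ell$, and $x_0$ is a critical point of $\phi-\ell$. Let $A_1,A_2,A_0$ be the Hessians of these functions at these points. By (c) we have $|\nabla u|(x_i)=w_i$ for $i=1,2$, and $|\nabla\phi|(x_0)=w_0$. By (c) and \eqref{eq-u},
\[
\tr A_1=f(w_1),\qquad\tr A_2=f(w_2),\qquad\tr A_0=\Delta\phi(x_0)-nw_0.
\]

Now move each $\tilde x_i$ with velocity $X_i$, and $(\tilde t_1,\tilde t_2)$ with velocity $(\tau,-\tau)$. The velocity of $\tilde p$ is the vector $N$ in \eqref{eq-N}, and the variation is tangent to the hypersurface exactly when $N\perp p$. By \eqref{eq-L}, the Hessian of $L$ in this direction is
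\[
t_1A_1(X_1)+t_2A_2(X_2)-A_0(X_0)+\kappa\ip NN.
\]
Here the mixed terms $\pm2\tau\,d(u-\ell)(X_i)$ vanish because $x_1,x_2$ are critical points. Thus \eqref{eq-second} holds, and Lemma \ref{lem-trace} gives $\tr A_0\le f(w_0)$. This says that $\Delta\phi\le\mu_1+|\nabla\phi|^2$ at $x_0$, which is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Let $h$ be a Lipschitz function with $h>V$ on $\bar\Omega$. We claim that $V\le\mu_1Gh$. If not, the upper semicontinuous function $V-\mu_1Gh$ attains a maximum $M>0$ at some point $x_0$, and $x_0\in\Omega$ by Lemma \ref{lem-bdry}. Lemma \ref{lem-sub} with $\psi=\mu_1Gh+M$ then gives $0\le\mu_1(V-h)(x_0)$, a contradiction.

Since $V$ is bounded and upper semicontinuous, the Lipschitz functions
\[
h_k(x)=\frac1k+\max_{y\in\bar\Omega}\big(V(y)-k\dist(x,y)\big)>V(x)
\]
decrease to $V$. By dominated convergence, $V\le\mu_1GV$ at every point of $\Omega$. On the other hand, $G$ is symmetric and $\mu_1Gv=v$, so
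\[
\int_\Omega(\mu_1GV-V)\,v=0.
\]
Hence $V=\mu_1GV$ almost everywhere. As $\mu_1$ is simple, $V=av$ almost everywhere for some constant $a$, and $a\le1$ because $V\le1=\max v$. It follows that
\[
V\le\mu_1GV=av\le v\qquad\text{at every point of }\Omega.
\]
Taking $t_1=t_2=\frac12$ in the definition of $V$, we see that $u=-\log v$ satisfies the hypothesis of Lemma \ref{lem-mid}. Therefore $\nabla^2u\ge|\nabla u|g$ in $\Omega$. \qed

\begin{thebibliography}{99}

\bibitem{ALL97}
O. Alvarez, J.-M. Lasry and P.-L. Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. \textbf{76} (1997), 265--288.

\bibitem{BL76}
H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

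\bibitem{CF20}
G. Crasta and I. Fragal\`a, \emph{The Brunn-Minkowski inequality for the principal eigenvalue of fully nonlinear homogeneous elliptic operators}, Adv. Math. \textbf{359} (2020), 106855.

\bibitem{DENW26}
X. Dai, J. M. Ennis, X. H. Nguyen and G. Wei, \emph{Log-concavity and level-set horoconvexity of the first eigenfunction on horoconvex domains in the hyperbolic plane}, arXiv:2607.27120.

\bibitem{GT}
D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HLW22}
Y. Hu, H. Li and Y. Wei, \emph{Locally constrained curvature flows and geometric inequalities in hyperbolic space}, Math. Ann. \textbf{382} (2022), 1425--1474.

\bibitem{Ken85}
A. U. Kennington, \emph{Power concavity and boundary value problems}, Indiana Univ. Math. J. \textbf{34} (1985), 687--704.

\bibitem{Kor83}
N. J. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{32} (1983), 603--614.

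\bibitem{LW87}
Y. I. Lee and A. N. Wang, \emph{Estimate of $\lambda_2-\lambda_1$ on spheres}, Chinese J. Math. \textbf{15} (1987), 95--97.

\bibitem{LX22}
H. Li and B. Xu, \emph{Hyperbolic $p$-sum and horospherical $p$-Brunn-Minkowski theory in hyperbolic space}, arXiv:2211.06875.

\bibitem{Shih89}
Y. Shih, \emph{A counterexample to the convexity property of the first eigenfunction on a convex domain of negative curvature}, Comm. Partial Differential Equations \textbf{14} (1989), 867--876.

\bibitem{WX25}
G. Wei and L. Xiao, \emph{Super log-concavity of the first eigenfunctions for horo-convex domains in hyperbolic space}, arXiv:2510.13072.

\bibitem{ZZ26a}
W. Zhang and Q. Zhou, \emph{Power convexity of the torsion function on horo-convex domains in hyperbolic space}, arXiv:2609.02516.

\bibitem{ZZ26b}
W. Zhang and Q. Zhou, \emph{Log-concavity and level set curvature estimates for the first Dirichlet eigenfunction in hyperbolic space}, arXiv:2611.07907.

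\end{thebibliography}

\end{document}
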